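\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{accents}
\usepackage{fullpage}

\newcommand{\bivec}[1]{\accentset{\leftrightarrow}{#1}}
\newcommand{\ac}{\vec{\alpha}}
\newcommand{\dc}{\vec{\chi}}
\newcommand{\eps}{\varepsilon}

\title{Complete minors in digraphs with no large acyclic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}

\maketitle

\begin{abstract}
A set of vertices in a digraph is \emph{acyclic} if it spans no directed cycle. We determine, up to constant factors, how small the acyclic sets of a digraph must be to force complete minors. Every $n$-vertex digraph with no subdivision of the complete digraph on $t$ vertices has an acyclic set of size $\Omega(n\log t/t^2)$. Every $n$-vertex oriented graph that excludes this digraph as a strong minor or as a butterfly minor has one of size $\Omega(n\sqrt{\log t}/t)$. Both bounds are best possible. As a consequence, we extend the theorem of Fox, Lee and Sudakov on the Erd\H{o}s--Fajtlowicz conjecture to the dichromatic number.
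\end{abstract}

\section{Introduction}

The conjectures of Hadwiger and Haj\'os assert that a graph of chromatic number $t$ contains $K_t$ as a minor and as a subdivision, respectively. Both are false, and in both cases the correct order of magnitude is now known. For minors, OpenAI~\cite{OAI} found counterexamples, while Norin and Steiner~\cite{NS} proved that chromatic number $O(t)$ suffices. For subdivisions, Erd\H{o}s and Fajtlowicz~\cite{EF} showed that $\Omega(t^2/\log t)$ is necessary, and Liu and Luo~\cite{LL} recently proved a matching upper bound, as conjectured by Fox, Lee and Sudakov~\cite{FLS}. In both lower bounds, the chromatic number is large because all independent sets are small.

The directed versions of these questions concern the \emph{dichromatic number} $\dc(D)$, the least number of acyclic sets covering the vertices of a digraph $D$. If $\ac(D)$ denotes the size of a largest acyclic set, then $\dc(D)\ge |V(D)|/\ac(D)$. In this paper we determine the order of magnitude at which this ratio forces a complete minor. We treat the three notions considered by M\'esz\'aros and Steiner~\cite{MS}: \emph{strong minors}, \emph{butterfly minors} and \emph{topological minors}. The last of these is the subject of our main result, Theorem~\ref{thm:top}.

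\smallskip

For a graph $G$, let $\bivec{G}$ be the digraph in which each edge of $G$ is replaced by two opposite arcs. A digraph has a \emph{strong $\bivec{K}_t$-minor} if it contains $t$ disjoint strongly connected subdigraphs, any two of which are joined by arcs in both directions. Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW} proved that dichromatic number $t4^t$ forces such a minor, and that in tournaments minimum out-degree $O(t\sqrt{\log t})$ does. M\'esz\'aros and Steiner~\cite{MS} reduced the colouring problem to undirected graphs. Together with~\cite{NS}, their reduction shows that the threshold is $\Theta(t)$, both for $\dc(D)$ and for $|V(D)|/\ac(D)$.

They also asked whether $\dc(D)\ge t+1$ is enough. Steiner~\cite{S} answered this negatively, using digraphs with $\ac(D)=2$. Our first result shows that in \emph{oriented graphs}, that is, digraphs with no cycle of length two, the threshold for the ratio is sublinear.

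\begin{thm}\label{thm:strong}
There is a constant $c>0$ such that, for every $t\ge2$, every $n$-vertex oriented graph $D$ with no strong $\bivec{K}_t$-minor satisfies
\[
\ac(D)\ge c\,\frac{n\sqrt{\log t}}{t}.
\]
\end{thm}

\smallskip

We next consider butterfly minors. An arc is \emph{contractible} if it is the only arc leaving its tail or the only arc entering its head. A \emph{butterfly minor} is obtained by deleting vertices and arcs and contracting contractible arcs. By~\cite[Proposition~1]{MS}, a digraph with a strong $\bivec{K}_{2t}$-minor has $\bivec{K}_t$ as a butterfly minor, so we obtain the following.

\begin{corollary}\label{cor:but}
Every $n$-vertex oriented graph with no butterfly $\bivec{K}_t$-minor has an acyclic set of size $\Omega(n\sqrt{\log t}/t)$.
\end{corollary}

Both bounds are tight. For a suitable $s=\Theta(t\sqrt{\log t})$, the random graph $G(s,1/2)$ has no $K_t$-minor with high probability~\cite{BCE}. If it is oriented at random, a given set of $k$ vertices is acyclic with probability at most $k!(3/4)^{\binom{k}{2}}$. Hence with high probability all acyclic sets have size $O(\log t)$. It remains to take disjoint copies.

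\smallskip

Topological minors are much less well understood. A \emph{subdivision} of a digraph is obtained by replacing its arcs with internally disjoint directed paths. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{A} proved that dichromatic number greater than $4^{t(t-1)}(t-1)$ forces a subdivision of $\bivec{K}_t$. Gishboliner, Steiner and Szab\'o~\cite{GSS} conjectured that $O(t^2)$ suffices. The undirected proofs rest on the fact that large degree forces a subdivision, and this fails for digraphs (see~\cite{MS}). To our knowledge, the published bounds for general digraphs are exponential in $t^2$, even with $|V(D)|/\ac(D)$ in place of $\dc(D)$. We show that the threshold for this ratio is $\Theta(t^2/\log t)$, a logarithmic factor below the conjectured bound for colouring.

\begin{thm}\label{thm:top}
There is a constant $c>0$ such that, for every $t\ge2$, every $n$-vertex digraph $D$ with no subdivision of $\bivec{K}_t$ satisfies
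\[
\ac(D)\ge c\log t\cdot\max\left\{\frac{n}{t^2},\frac{\sqrt n}{t}\right\}.
\]
\end{thm}

For a suitable $s=\Theta(t^2)$, the random graph $G=G(s,1/2)$ has, with high probability, no subdivision of $K_t$ and independence number $O(\log t)$~\cite{EF}. Disjoint copies of $\bivec{G}$ therefore show that Theorem~\ref{thm:top} is tight for all $n\ge t^2$.

Fox, Lee and Sudakov~\cite{FLS} proved the conjecture of Erd\H{o}s and Fajtlowicz that the chromatic number of an $n$-vertex graph exceeds the order of its largest clique subdivision by a factor of $O(\sqrt n/\log n)$. Theorem~\ref{thm:top} gives the same optimal bound for digraphs. Their theorem is the case $D=\bivec{G}$ of the second inequality below.

\begin{corollary}\label{cor:top}
There is a constant $C$ such that, for all $n,t\ge2$, every $n$-vertex digraph $D$ with no subdivision of $\bivec{K}_t$ satisfies
\[
\dc(D)\le C\,\frac{t^2}{\log t}\,\log\left(2+\frac{n}{t^2}\right)
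\qquad\text{and}\qquad
\frac{\dc(D)}{t}\le C\,\frac{\sqrt n}{\log n}.
\]
\end{corollary}

The first inequality gives the optimal bound $O(t^2/\log t)$ for $n=O(t^2)$, and $o(t^2)$ for $n\le t^{2+o(1)}$. We do not prove the directed version of the Liu--Luo theorem in full, which would require removing the dependence on $n$.

Both theorems follow from a linking theorem for directed expanders of arbitrary order, Theorem~\ref{thm:link}. Several ingredients come from undirected graph theory. Our expanders are a directed variant of those of Koml\'os and Szemer\'edi~\cite{KS}. The duality between $\ell_2$-congestion and vertex lengths is used by Biswal, Lee and Rao~\cite{BLR}, and the selection of disjoint paths by the Local Lemma by Broder, Frieze and Upfal~\cite{BFU}. Lemma~\ref{lem:swap} adapts an exchange argument of Erd\H{o}s and Szemer\'edi~\cite{ES}. The idea of completing an almost complete subgraph to a subdivision, in Proposition~\ref{prop:local}, is from~\cite{FLS}.

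\paragraph{Notation.}
Digraphs are finite and have no loops or parallel arcs, and paths and cycles are directed. For a vertex set $X$, we write $N^+(X)$ and $N^-(X)$ for the sets of out- and in-neighbours of $X$ outside $X$. For a function $\ell$ on the vertices, $\|\ell\|$ is its Euclidean norm. Logarithms are natural unless a base is shown, and implied constants are absolute.

We use two greedy bounds, both obtained by repeatedly selecting a vertex of minimum out-degree and deleting it together with its out-neighbours. A digraph on $n$ vertices with maximum out-degree at most $\Delta$ has an acyclic set of size at least $n/(\Delta+1)$. An oriented graph on $n$ vertices has one of size at least $\log_2(n+1)$.

\section{Proofs}

\subsection{Linking in expanders}

Fix a real number $m\ge1$ and put
\[
\varphi(x)=10^{-3}\min\left\{\frac{x}{m},\frac{m}{x}\right\}^{1/100}\qquad(x>0).
\]
An $n$-vertex digraph is an \emph{$m$-expander} if every non-empty set $X$ of at most $n/2$ vertices satisfies $|N^+(X)|,|N^-(X)|\ge\varphi(|X|)|X|$. We first reduce both theorems to expanders.

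\begin{lemma}\label{lem:dec}
Let $f$ be a positive function such that $f(x)/x$ is non-increasing, and let $D$ be a digraph on $n$ vertices. If $\ac(H)\ge f(|V(H)|)$ for every induced subdigraph $H$ that is an $m$-expander, then $\ac(D)\ge f(n)/2$.
\end{lemma}

\begin{proof}
We maintain a family of disjoint vertex sets such that every cycle in their union lies in one of them. Initially the family is $\{V(D)\}$. If a member $S$ does not induce an $m$-expander, take a non-empty $X\subseteq S$ with $|X|\le|S|/2$ whose out- or in-neighbourhood $Z$ in $D[S]$ has fewer than $\varphi(|X|)|X|$ vertices. Replace $S$ by $X$ and $S\setminus(X\cup Z)$, and charge $\varphi(|X|)$ to every vertex of $X$.

The successive sets $X$ containing a given vertex shrink by a factor of at least two. Its total charge is therefore at most $2\cdot10^{-3}\sum_{i\ge0}2^{-i/100}<1/2$. Thus the final sets $S_1,\dots,S_k$ cover at least $n/2$ vertices. They induce $m$-expanders, and so $\ac(D)\ge\sum_i f(|S_i|)\ge f(n)/2$.
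\end{proof}

Let $H$ be an $m$-expander on $n$ vertices, and let $\ell:V(H)\to\mathbb{R}_{\ge0}$ be non-zero. The \emph{length} of a path is the sum of $\ell$ over all its vertices. For a non-empty vertex set $X$, let $r^+(X)$ be the least $r$ such that more than $n/2$ vertices can be reached from $X$ by paths of length at most $r$. Define $r^-(X)$ in the same way using paths to $X$. Note that there is always a path from $X$ to $Y$ of length at most $r^+(X)+r^-(Y)$. We put
\[
g(x)=\frac{1}{\varphi(x)\sqrt x}.
\]
This function is decreasing, and $2^{-0.51}g(x)\le g(2x)\le2^{-0.49}g(x)$.

\begin{lemma}\label{lem:radius}
For every non-empty $X\subseteq V(H)$ we have $r^+(X),r^-(X)\le25\|\ell\|g(|X|)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $r^+$. Let $\delta(v)$ be the least length of a path from $X$ to $v$, and put $B_r=\{v:\delta(v)\le r\}$. We claim that
\begin{equation}\label{eq:double}
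\text{if } |B_r|\ge x>0 \text{ and } \tau=4\|\ell\|g(x), \text{ then } |B_{r+\tau}|>\min\{2x,n/2\}.
\end{equation}
Suppose not. Since $x\varphi(x)$ is increasing, $|N^+(B_s)|\ge x\varphi(x)$ for every $s\in[r,r+\tau/2]$. If $v\in N^+(B_s)$, then $\delta(v)-\ell(v)\le s<\delta(v)$. So for a given $v$, the values $s\in[r,r+\tau/2]$ with $v\in N^+(B_s)$ form a set of measure at most $\min\{\ell(v),\tau/2\}$. If this set is non-empty and $v\notin B_{r+\tau}$, then $\ell(v)>\tau/2$, and the measure is at most $2\ell(v)^2/\tau$. Integrating over $s$ and using the Cauchy--Schwarz inequality, we get
\[
2\|\ell\|\sqrt x=\frac{\tau}{2}\,x\varphi(x)\le\sum_{v\in B_{r+\tau}}\ell(v)+\frac{2\|\ell\|^2}{\tau}\le\left(\sqrt2+\frac12\right)\|\ell\|\sqrt x.
\]
This contradiction proves~\eqref{eq:double}.

Now let $x=|X|/2$. At least $x$ vertices $v\in X$ satisfy $\ell(v)\le\|\ell\|/\sqrt x\le\|\ell\|g(x)$. Applying~\eqref{eq:double} repeatedly gives
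\[
r^+(X)\le\|\ell\|\Big(g(x)+4\sum_{i\ge0}g(2^ix)\Big)\le25\|\ell\|g(|X|).\qedhere
\]
\end{proof}

A \emph{$(d,\lambda)$-system} in a digraph is a non-empty set $T$ of vertices together with sets $A_v\subseteq N^+(v)$ and $B_v\subseteq N^-(v)$ of size $d$ for each $v\in T$, such that every vertex belongs to $A_v\cup B_v$ for at most $\lambda$ vertices $v\in T$. The following is our main tool. Its hypotheses place no upper bound on the order of $H$.

\begin{thm}\label{thm:link}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ with the following property. Let $T$ be a $(d,\lambda)$-system in an $m$-expander $H$, and let $K\ge2$ and $\Delta\ge1$ satisfy
\begin{equation}\label{eq:hyp}
\frac{m}{K}\le d\le\frac{|T|d}{\lambda}\le Km
\qquad\text{and}\qquad
\frac{d}{\lambda}\ge C_\eps K^{1/20}\Delta.
\end{equation}
Then for every digraph $F$ on $T$ with all in- and out-degrees at most $\Delta$, there is a set $T'\subseteq T$ with $|T'|\ge(1-\eps)|T|$ such that $H$ contains a subdivision of $F[T']$ in which every vertex of $T'$ represents itself.
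\end{thm}

\begin{proof}
Put $n=|V(H)|$, $M=|T|$ and $b=Md/\lambda$. The sets $A_v$ cover at least $b$ vertices, so $b\le n$. On the interval $[d/4,b]$ we have $\varphi\ge\varphi_0:=10^{-3}(4K)^{-1/100}$.

For every arc $e=(u,v)$ of $F$, choose a probability distribution on the paths from $A_u$ to $B_v$ in $H$. Let $p_e(w)$ be the probability that this random path contains $w$, and put
\[
\ell=\mathbf{1}_T+\sum_{e\in A(F)}p_e.
\]
We choose the distributions so as to minimise $\|\ell\|$, and we measure lengths with this function $\ell$. Every path of positive probability for $e$ is a shortest path from $A_u$ to $B_v$, since otherwise moving a little probability to a shorter path would decrease $\|\ell\|$. Hence
\begin{equation}\label{eq:short}
\langle\ell,p_e\rangle\le r^+(A_u)+r^-(B_v).
\end{equation}

We claim that, for some $\beta=O(K^{1/40}\sqrt{\lambda/d})$ and every $j\in\{1,\dots,M\}$,
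\begin{equation}\label{eq:tail}
\text{fewer than $j$ vertices $v\in T$ satisfy } r^+(A_v)>\beta\|\ell\|/\sqrt j.
\end{equation}
To see this, put $x=jd/\lambda\le b$ and $\tau=4\|\ell\|/\sqrt{\varphi_0x}$. The set $U=\{w:\ell(w)>\tau\}$ has size at most $\varphi_0x/16$. Let $P\subseteq V(H)\setminus U$ be maximal, possibly empty, subject to
\[
|P|\le b/2\qquad\text{and}\qquad|N^+(P)\setminus U|\le\varphi_0|P|/2.
\]
If $|P|\ge d/4$, then expansion gives $|P|\le2|U|/\varphi_0\le x/8$. In particular, $|P|\le b/4$ in every case. By maximality, every non-empty set $Y$ that is disjoint from $U\cup P$ and has size at most $b/4$ therefore satisfies
\begin{equation}\label{eq:grow}
|N^+(Y)\setminus(U\cup P)|>\varphi_0|Y|/2.
\end{equation}

Let $P'=P$ if $|P|\ge d/4$, and $P'=\emptyset$ otherwise. If more than $d/2$ vertices of $A_v$ lie in $U\cup P$, then more than $d/4$ lie in $U\cup P'$. Since $|U\cup P'|<x/4$, this happens for fewer than $\lambda x/d=j$ vertices $v$. For any other $v$, start from $A_v\setminus(U\cup P)$ and apply~\eqref{eq:grow} repeatedly. As $b/d\le K^2$, we reach a set $Y$ of more than $b/4$ vertices by paths that avoid $U$ and have $O(\log K/\varphi_0)$ vertices. Lemma~\ref{lem:radius}, applied to $Y$, now gives
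\[
r^+(A_v)=O\left(\frac{\tau\log K}{\varphi_0}+\frac{\|\ell\|}{\varphi_0\sqrt b}\right)
=O\left(\frac{\|\ell\|\log K}{\varphi_0^{3/2}\sqrt x}\right)
=O\left(\frac{K^{1/40}\|\ell\|}{\sqrt x}\right).
\]
This proves~\eqref{eq:tail}. By symmetry, the same statement holds for $r^-(B_v)$.

By~\eqref{eq:tail}, each of the sums $\sum_{v\in T}r^+(A_v)$ and $\sum_{v\in T}r^-(B_v)$ is at most $2\beta\|\ell\|\sqrt M$. Together with~\eqref{eq:short}, this yields
\[
\|\ell\|^2=\langle\ell,\mathbf{1}_T\rangle+\sum_e\langle\ell,p_e\rangle\le(1+4\Delta\beta)\|\ell\|\sqrt M.
\]
Let $T'$ be obtained from $T$ by deleting the exceptional vertices in~\eqref{eq:tail} and in its reverse version, for $j=\lceil\eps M/2\rceil$. Then $|T'|\ge(1-\eps)M$, and every arc $e$ of $F[T']$ satisfies
\[
\langle\ell,p_e\rangle\le\frac{2\beta\|\ell\|}{\sqrt{\eps M/2}}\le2\sqrt{2/\eps}\,(\beta+4\Delta\beta^2)\le\frac18.
\]
The last inequality holds for large $C_\eps$, because $\beta^2\le\Delta\beta^2=O(1/C_\eps)$.

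Finally, sample the paths for the arcs of $F[T']$ independently. The bad events are that a given path meets $T$, and that two given paths meet. The probabilities of the bad events involving the path for $e$ sum to at most $\langle\ell,p_e\rangle\le1/8$. So for each bad event, the probabilities of the events sharing a path with it, including itself, sum to at most $1/4$. By the asymmetric Local Lemma~\cite{MR}, this ensures that with positive probability no bad event occurs. Extending the path for each arc $(u,v)$ to $u$ and $v$ gives the required subdivision.
\end{proof}

For an integer $d\ge1$, call an $n$-vertex digraph \emph{$d$-dense} if every set $S$ of at least $n/10$ vertices contains a vertex with at least $d$ in-neighbours and at least $d$ out-neighbours in $S$. The next lemma finds systems in dense digraphs.

\begin{lemma}\label{lem:system}
Let $H$ be a $d$-dense digraph on $n$ vertices, and let $M\le n/4$ be a positive even integer. Then $H$ has a $(d,8Md/n+2)$-system consisting of the ends of $M/2$ disjoint arcs.
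\end{lemma}

\begin{proof}
We choose the arcs one at a time. At each step, delete the vertices already in $T$, and those lying in $A_v\cup B_v$ for at least $8Md/n$ vertices $v\in T$. There are at most $n/4$ of each kind. In the remaining digraph $H'$, fewer than $n/10$ vertices have in- or out-degree less than $d$. The other vertices of $H'$ number at least $n/10$, so they span an arc. Add its two ends to $T$ and choose their sets $A_v,B_v$ in $H'$.
\end{proof}

In the sparse case we use the following improvement of the greedy bound.

\begin{lemma}\label{lem:swap}
Let $D$ be a digraph on $w$ vertices with maximum out-degree at most $\Delta$, where $0<\Delta\le w/2$, and let $a>0$. Suppose that every set of at least $we^{-a}/4$ vertices contains an acyclic set of size at least $a$. Then, with $z=w/(2\Delta)$,
\[
\ac(D)\ge\min\left\{\frac w4,\ \frac{az}{\log(ez)}\right\}.
\]
\end{lemma}

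\begin{proof}
Let $S$ be a largest acyclic set, and suppose that $s=|S|$ is smaller than both terms. At most $s\Delta$ arcs have their tail in $S$. Hence at least $w/4$ vertices outside $S$ have at most $s/z$ in-neighbours in $S$. The number of subsets of $S$ of size at most $s/z$ is at most $(ez)^{s/z}<e^a$. So at least $we^{-a}/4$ of these vertices have the same set $S'$ of in-neighbours in $S$. Among them there is an acyclic set $I$ with $|I|\ge a>s/z\ge|S'|$. No arc goes from $S\setminus S'$ to $I$, so $(S\setminus S')\cup I$ is an acyclic set larger than $S$, a contradiction.
\end{proof}

\subsection{Strong minors}

Excluding $\bivec{K}_t$ also excludes all larger complete digraphs. It therefore suffices to prove Theorems~\ref{thm:strong} and~\ref{thm:top} for large $t$. In each proof we first fix a sufficiently large absolute constant $R_0$, and then assume that $t$ is large in terms of $R_0$.

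We need two known facts. First, by Kostochka~\cite{K} and Thomason~\cite{T}, there is a constant $C_0$ such that every graph of average degree at least $C_0t\sqrt{\log t}$ has a $K_t$-minor. Second, there is a constant $\Delta_0\ge1$ such that every finite set $S$ carries a graph of maximum degree at most $\Delta_0$ in which, after deleting any $k$ vertices, all but at most $\Delta_0k$ vertices of $S$ lie in one component. Bounded-degree expander graphs~\cite{HLW} have this property.

\begin{prop}\label{prop:strong}
Let $m=t\sqrt{\log t}$, and let $H$ be an oriented $m$-expander on $n=Rm$ vertices, where $R\ge R_0$. Put $\rho=\min\{R,t^{1/10}\}$ and $d=\lceil m/\rho^{1/4}\rceil$. If $H$ is $d$-dense, then it has a strong $\bivec{K}_t$-minor.
\end{prop}

\begin{proof}
Let $N=\lceil2C_0m\rceil$ and $\eps=10^{-6}/\Delta_0$. We first find a $(d,\lambda)$-system $T$ satisfying~\eqref{eq:hyp} with $\Delta=\Delta_0$, a partition of $T$ into possibly empty sets $T_1,\dots,T_N$, and a set $E$ of arcs of $H[T]$ such that
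\begin{itemize}
\item for all but at most $N^2/10$ ordered pairs $(i,j)$ with $i\ne j$, some arc of $E$ goes from $T_i$ to $T_j$;
\item every vertex is incident with at most $4\cdot10^4N^2/|T|$ arcs of $E$.
\end{itemize}

Suppose first that $n>t^{5/2}$. Apply Lemma~\ref{lem:system} with $M=2N(N-1)$, and let $E$ consist of the $N(N-1)$ disjoint arcs it provides. Assign one arc to each ordered pair $(i,j)$, putting its tail in $T_i$ and its head in $T_j$. Here $\lambda=8Md/n+2\le M$ and $d/\lambda\ge\min\{n/(16M),d/4\}\ge t^{0.4}$. Thus~\eqref{eq:hyp} holds with $K=t^3$.

Suppose now that $n\le t^{5/2}$. Lemma~\ref{lem:system} gives a $(d,4d)$-system $V_0$ with $n/5\le|V_0|\le n/4$. Let $E_0$ be a maximal set of arcs of $H[V_0]$ in which all in- and out-degrees are at most $d$. Then $|E_0|\ge nd/20$. Indeed, otherwise at least $n/10$ vertices of $V_0$ have both degrees in $E_0$ less than $d$, and by $d$-density they span an arc outside $E_0$.

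Put $p=100/\sqrt{nd}$ and $\sigma=Np$. Then $\sigma=O(R^{-3/8})$, $dp\le1$ and $\sigma d\ge t^{0.2}$. Independently for each vertex of $V_0$, put it in $T_i$ with probability $p$ for each $i$, and discard it with probability $1-\sigma$. Let $T=\bigcup_iT_i$, and let $E$ be the set of arcs of $E_0$ with both ends in $T$.

For $i\ne j$, the number of arcs of $E_0$ from $T_i$ to $T_j$ has mean $\mu=|E_0|p^2\ge500$. Two distinct arcs are positively correlated only if they share their head or their tail, so the variance is at most $(1+2dp)\mu\le3\mu$. By Chebyshev's inequality, this number is zero with probability less than $1/100$. The first property thus holds with probability at least $9/10$. By Chernoff's inequality and a union bound, the following also hold with probability $1-o(1)$: we have $\sigma n/10\le|T|\le\sigma n$, the set $T$ is a $(d,8\sigma d)$-system, and every vertex is incident with at most $4\sigma d$ arcs of $E$. Fix such an outcome. The second property follows from $4\sigma d|T|\le4\sigma^2nd=4\cdot10^4N^2$. For $\lambda=8\sigma d$ we have $d\le|T|d/\lambda\le n$ and $d/\lambda=\Omega(R^{3/8})$, so~\eqref{eq:hyp} holds with $K=R$.

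In either case, place on each $T_i$ a graph as in the second fact above. Let $F$ be the union of these graphs, with every edge replaced by two opposite arcs, and apply Theorem~\ref{thm:link}. Let $T_i'$ be the vertex set of a largest component of $F[T'\cap T_i]$, or the empty set if there is none. The sets $T_i'$ miss at most $\Delta_0\eps|T|=10^{-6}|T|$ vertices of $T$, and these vertices are incident with fewer than $N^2/10$ arcs of $E$.

The subdivisions of the non-empty digraphs $F[T_i']$ are disjoint and strongly connected. At least $\binom N2-N^2/5\ge N^2/4$ pairs of them are joined by arcs in both directions. The graph formed by these pairs has at most $N$ vertices and average degree at least $N/2$, so it has a $K_t$-minor. Its branch sets give a strong $\bivec{K}_t$-minor in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $m=t\sqrt{\log t}$. By Lemma~\ref{lem:dec}, it suffices to prove $\ac(H)=\Omega(R\log t)$ for every oriented $m$-expander $H$ on $n=Rm$ vertices with no strong $\bivec{K}_t$-minor. If $R<R_0$, this follows from $\ac(H)\ge\log_2(n+1)$, since $\log_2(n+1)/n$ is decreasing.

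If $R\ge R_0$, then $H$ is not $d$-dense, with $d$ and $\rho$ as in Proposition~\ref{prop:strong}. After reversing all arcs if necessary, there is thus an induced subdigraph on $w\ge n/20$ vertices with maximum out-degree at most $\Delta=m/\rho^{1/4}$. If $\rho=t^{1/10}$, the greedy bound gives $\ac(H)=\Omega(Rt^{1/40})$, which suffices. If $\rho=R$, apply Lemma~\ref{lem:swap} with $a=\frac12\log w$. Its hypothesis holds because $\log_2(\sqrt w/4)\ge a$. Since $w\ge t$ and $z\ge R^{5/4}/40$, we obtain $\ac(H)=\Omega(R\log t)$.
\end{proof}

\subsection{Topological minors}

From now on we take $m=t^2$. The first step is again to show that large expanders are sparse.

\begin{prop}\label{prop:top}
Let $H$ be a $t^2$-expander on $n=Rt^2$ vertices, where $R\ge R_0$. Put $\rho=\min\{R,t^{1/4}\}$ and $d=\lceil t^2/\rho^2\rceil$. If $H$ is $d$-dense, then it contains a subdivision of $\bivec{K}_t$.
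\end{prop}

\begin{proof}
Lemma~\ref{lem:system} gives a $(d,\lambda)$-system $T$ of size $2t$, with $\lambda=16td/n+2\le2t$. We have
\[
\frac{|T|d}{\lambda}\le\min\{n,td\}\le2\rho^2t^2
\qquad\text{and}\qquad
\frac d\lambda\ge\min\left\{\frac{n}{32t},\frac d4\right\}\ge\frac{\rho t}{32}.
\]
As $\rho$ is large,~\eqref{eq:hyp} holds with $\eps=1/2$, $K=2\rho^2$ and $\Delta=2t$. Apply Theorem~\ref{thm:link} to the complete digraph on $T$.
\end{proof}

A general digraph need not have acyclic sets of logarithmic size. The next proposition supplies them among the vertices of large degree in an expander.

\begin{prop}\label{prop:local}
There is a constant $x_0\ge e$ such that the following holds whenever $x_0\le x\le\sqrt t$. Let $H$ be a $t^2$-expander on $n\le xt^2$ vertices with no subdivision of $\bivec{K}_t$, and let $W$ be a set of vertices whose in- and out-degrees in $H$ are at least $t^2/x$. Then every subset of $W$ of size at least $t^{3/2}$ contains an acyclic set of size at least $\log t/(4\log x)$.
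\end{prop}

\begin{proof}
Put $d=t^2/(2x)$ and $\varphi_0=10^{-3}(2x)^{-1/100}$, so that $\varphi\ge\varphi_0$ on $[d,n]$. Let $u,v\in W$, and let $U$ be a set of at most $\varphi_0d/2$ vertices. The set $N^+(u)\setminus U$ has at least $d$ vertices. The set reached from it by breadth-first search in $H-U$ grows by a factor of at least $1+\varphi_0/2$ at each step, until it has more than $n/2$ vertices. The same holds for the backward search from $N^-(v)\setminus U$. Since $n/d\le2x^2$, there is a path in $H-U$ from $N^+(u)$ to $N^-(v)$ with at most $L=O(x^{1/100}\log x)$ vertices.

Call an ordered pair of distinct vertices \emph{missing} if it is not an arc. For large $x_0$ we have
\[
t+Lt^2/x^2\le(L+1)t^2/x^2\le\varphi_0d/2.
\]
If some $t$ vertices of $W$ had at most $t^2/x^2$ missing pairs, we could therefore join these pairs one at a time, always avoiding the $t$ vertices and the earlier paths. This would give a subdivision of $\bivec{K}_t$. Hence any $t$ vertices of $W$ have more than $t^2/x^2$ missing pairs.

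By averaging, every $Y\subseteq W$ with $|Y|\ge t$ has at least $|Y|^2/x^2$ missing pairs. So some $u\in Y$ sends no arc to at least $|Y|/x^2$ other vertices of $Y$. Select $u$, pass to these vertices, and repeat. Starting with at least $t^{3/2}$ vertices, we select at least $\log t/(4\log x)$ vertices. No arc goes from a selected vertex to a later one, so they form an acyclic set.
\end{proof}

We now combine the two propositions with Lemma~\ref{lem:swap}. For this we choose a set of vertices of roughly equal degree, so that the gain from sparsity outweighs the factor $\log x$ lost in Proposition~\ref{prop:local}.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By Lemma~\ref{lem:dec}, it suffices to show that every $t^2$-expander $H$ on $n=Rt^2$ vertices with no subdivision of $\bivec{K}_t$ satisfies
\begin{equation}\label{eq:goal}
\ac(H)=\Omega\big(\max\{R,\sqrt R\}\log t\big).
\end{equation}
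This is trivial if $R\le(\log t)^{-2}$, so assume otherwise.

If $R\ge R_0$, put $y=\min\{R^2,\sqrt t\}$. By Proposition~\ref{prop:top}, there is a set $S$ of at least $n/10$ vertices such that every $v\in S$ satisfies
\[
d(v):=\min\{d^+_{H[S]}(v),d^-_{H[S]}(v)\}<t^2/y.
\]
If $R<R_0$, the same holds with $S=V(H)$ and $y=1/R$.

Suppose that at least half the vertices of $S$ satisfy $d(v)\le t^2/(\log t)^2$. Then at least $n/40$ of them satisfy this bound in the same direction. The greedy bound gives $\ac(H)=\Omega(R(\log t)^2)$, which implies~\eqref{eq:goal}.

We may thus assume that at least $n/20$ vertices of $S$ have $d(v)>t^2/(\log t)^2$. Divide these vertices into classes according to the integer $j\ge0$ for which
\[
2^{-j-1}t^2/y\le d(v)<2^{-j}t^2/y.
\]
Since $\sum_{j\ge0}2^{-j/2}<4$, for some $j$ the $j$th class has at least $2^{-j/2}n/80$ vertices. After reversing all arcs if necessary, it has a subset $W$ of size $w\ge2^{-j/2}n/160$ such that $H[W]$ has maximum out-degree at most $\Delta=2^{-j}t^2/y$.

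As the class is non-empty, $2^jy<(\log t)^2$. In particular, $y=R^2$ if $R\ge R_0$. In both cases $y\ge1/R_0$ and $R\le R_0^2y$. It follows that $w\ge t^{1.9}$, and that $x=2^{j+1}x_0R_0^2y$ satisfies $\max\{x_0,R\}\le x\le\sqrt t$. Every vertex of $W$ has in- and out-degree at least $t^2/x$ in $H$, so Proposition~\ref{prop:local} applies to $W$.

Put $a=\log t/(4\log x)\le\frac14\log t$. Since $we^{-a}/4\ge t^{3/2}$, every subset of $W$ of size at least $we^{-a}/4$ contains an acyclic set of size at least $a$. We deduce that
\[
\ac(H)\ge\frac a3\sqrt{\frac w\Delta}=\Omega\left(\frac{2^{j/4}\sqrt{Ry}}{\log x}\,\log t\right).
\]
Indeed, for $\Delta>w/2$ the inequality follows from $\ac(H)\ge a$. For $\Delta\le w/2$ it follows from Lemma~\ref{lem:swap}, using $z/\log(ez)\ge\sqrt z/2$ and $w/4\ge a\sqrt{w/\Delta}$.

If $R\ge R_0$, then $\sqrt{Ry}=R^{3/2}$ and $\log x=O((j+1)\log R)$, so $\ac(H)=\Omega(R\log t)$. If $R<R_0$, then $Ry=1$ and $\log x=O((j+1)\log(eR_0/R))$, so $\ac(H)=\Omega(\sqrt R\log t)$. In both cases~\eqref{eq:goal} holds.
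\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Colour $D$ by repeatedly removing a largest acyclic set, and put $n_i=n/2^i$. The sets removed while the number of remaining vertices lies in $(n_{i+1},n_i]$ have total size at most $n_i$. By Theorem~\ref{thm:top}, there are $O(\min\{t^2,t\sqrt{n_i}\}/\log t)$ of them. Summing over $i\ge0$ gives the first inequality, as well as $\dc(D)=O(t\sqrt n/\log t)$. If $t\ge n^{1/4}$, the latter bound implies the second inequality. If $t<n^{1/4}$, the first inequality gives $\dc(D)/t=O(n^{1/4}\log n)$, which again suffices.
\end{proof}

\section{Concluding remarks}

We have shown that the threshold at which $|V(D)|/\ac(D)$ forces a subdivision of $\bivec{K}_t$ is $\Theta(t^2/\log t)$. For strong and butterfly minors in oriented graphs it is $\Theta(t/\sqrt{\log t})$.

The second statement does not extend to the dichromatic number, as a well-known family of tournaments shows. Let $S_1$ be a single vertex. Obtain $S_{k+1}$ from a vertex $v$ and two copies of $S_k$ by directing all arcs from $v$ to the first copy, from the first copy to the second, and from the second copy to $v$. The colour of $v$ is missing from one of the copies, so $\dc(S_k)\ge k$. On the other hand, in a strong complete minor of $S_{k+1}$, the branch sets avoiding $v$ all lie in the same copy. Hence $S_k$ has no strong $\bivec{K}_{k+1}$-minor.

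This example gives only a linear lower bound, and we know of no similar obstruction for subdivisions. By Corollary~\ref{cor:top}, a negative answer to the following question would require digraphs on $\omega(t^2)$ vertices. By Theorem~\ref{thm:top}, their large dichromatic number could not be certified by the size of acyclic sets in any subdigraph.

\begin{problem}
Does every digraph with no subdivision of $\bivec{K}_t$ have dichromatic number $O(t^2/\log t)$?
\end{problem}

A natural first step would be a version of Theorem~\ref{thm:top} with vertex weights, which would bound the fractional dichromatic number.

\end{document}
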